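\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ft}{\mathcal F_{\mathrm{touch}}}
\newcommand{\Fm}{\mathcal F_{\mathrm{miss}}}
\title[A short proof that planar avalanches are finite]{A short proof that planar sandpile avalanches are finite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In the abelian sandpile model on~$\Z^2$, a site holding four or more grains passes one to each neighbor, so a single added grain may set off an avalanche. \citet{BouRabee2026} proved that in the stationary state this avalanche is almost surely finite, and that its radius exceeds~$M$ with probability at most~$C(\log M)^{-a}$ for some~$a>0$. We give a short proof, which yields every~$a<1$. One double counting argument for spanning trees replaces the second moment estimate and the multiscale iteration of the original proof.
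\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Take the box~$[-N,N]^2$ in~$\Z^2$ and merge all lattice points outside it into one vertex, the \textbf{sink}, discarding loops. The result is the \textbf{wired box}. A \textbf{sandpile}~$\eta$ places a nonnegative number~$\eta(x)$ of grains, called the \textbf{height}, at each vertex~$x$ other than the sink. A vertex with at least four grains is \textbf{unstable} and may \textbf{topple}: it passes one grain across each of its four edges, and the sink swallows whatever reaches it. A sandpile with no unstable vertex is \textbf{stable}. In the wired box, topplings always come to an end, and by the abelian property~\citep{Dhar1990} their order affects neither the final sandpile, called the \textbf{stabilization}, nor the number of times that each vertex topples. The topplings caused by dropping one grain on a stable sandpile make up an \textbf{avalanche}. Repeatedly dropping a grain at a uniform vertex and stabilizing gives a Markov chain.

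\citet{AthreyaJarai2004} showed that the stationary laws of these chains converge as the box grows, in every dimension~$d\geq2$, and raised the question of whether avalanches are finite under the limit. \citet{JaraiRedig2008} settled the case~$d\geq3$, where the mean number of topplings at the origin stays bounded. In the plane this mean diverges, and finiteness was proved only recently, by~\citet{BouRabee2026}. That proof reduces the problem to an estimate for spanning trees, and then establishes the estimate using planar duality, grove identities, square tilings, the Beurling estimate, and an iteration over scales. In this paper we keep the idea of the reduction and replace the rest by counting.

\subsection{Main result}\label{ssec:main}

The stationary law~$\mu_N$ of the chain is uniform on its recurrent states, the \textbf{recurrent} sandpiles~\citep{Dhar1990}. The \textbf{stationary state}~$\mu$ on~$\Z^2$ is the weak limit of~$\mu_N$ as~$N\to\infty$.

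Write~$\eta+\delta_0$ for a stable sandpile~$\eta$, on~$\Z^2$ or on a wired box, with one extra grain at the origin. It \textbf{stabilizes} if finitely many topplings make it stable. In that case the \textbf{radius}~$\rho$ of the avalanche is the largest value of~$|x|_\infty$ over the vertices~$x$ that topple, or zero if there are none. Otherwise we set~$\rho=\infty$.

\begin{theorem}\label{th:main}
Under~$\mu$, almost surely~$\eta+\delta_0$ stabilizes, and for a universal constant~$C<\infty$,
\begin{equation}\label{eq:main}
\mu(\rho>M)\leq C\,\frac{\log\log M}{\log M}\qquad\text{for all }M\geq3\,.
\end{equation}
In particular, for each~$a\in(0,1)$ there is~$C_a<\infty$ such that~$\mu(\rho>M)\leq C_a(\log(M+2))^{-a}$ for all~$M\geq0$.
\end{theorem}

This contains Theorem~1.1 of~\citet{BouRabee2026}, which gives finiteness and the last bound for one small exponent~$a>0$.

\subsection{Proof overview}\label{ssec:overview}

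An avalanche in a wired box splits into \textbf{waves}, one for each toppling of the origin. A wave can be encoded by a spanning forest with two components: one contains the origin and spans the wave, and the other contains the sink. Fix a vertex~$z=(r,0)$. If the forest connects~$0$ to~$z$, a \textbf{contact} is a vertex in the component of the sink that is adjacent to the forest path from~$0$ to~$z$. Let~$\tau$ be the number of spanning trees of the wired box, and let~$\lambda=\frac12\log(r/2)$. There are three steps.
\begin{enumerate}
\item We assign distinct forests to the avalanches of radius greater than~$M$. Each of these forests either has a contact, or has a component of the origin that misses~$z$ and leaves~$[-M,M]^2$.
\item At most~$\tau(1+\log\lambda)/\lambda$ forests are of the first kind.
\item At most~$\tau r(3r/M)^\beta$ forests are of the second kind, where~$\beta>0$ is universal.
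\end{enumerate}
There are~$\tau$ recurrent sandpiles, so~\eqref{eq:main} follows when~$r$ is a small power of~$M$.

\medskip
\noindent\textbf{Step 1.} This is Proposition~\ref{prop:reduction}. A wave does not change the height at a vertex whose neighbors all topple with it. We build the forest so that it uses such vertices first. A path without contacts then topples again in the next wave, so the last wave that contains~$z$ must have a contact.

\medskip
\noindent\textbf{Step 2.} This is Proposition~\ref{prop:touch}, the new part of the argument. Joining the two components at a contact gives a spanning tree, so there are at most~$\tau$ contacts in all forests together. Forests with many contacts are therefore rare, and the problem is to bound those with few.

Mark some vertices, and consider a forest with exactly one marked contact. Keep only the path from~$0$ to~$z$ and the paths that lead from its marked neighbors to~$0$ or to the sink. What remains is a pair of large trees at distance one from each other, and the effective conductance between them is at least~$\lambda$. By Kirchhoff's formula, the pair extends to at least~$\lambda$ times as many spanning trees as forests. On the other hand, a spanning tree contains at most one such pair. Hence at most~$\tau/\lambda$ forests have exactly one marked contact, and averaging over random marks completes the step.

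\medskip
\noindent\textbf{Step 3.} This is Proposition~\ref{prop:miss}. One extra edge turns a forest of the second kind into a spanning tree in which a vertex near the origin has a distant descendant. When the tree is generated by a random walk from the sink, this is impossible if the walk circles the origin on its way in.

\subsection{Related work}\label{ssec:related}

\subsubsection{The first proof}
The plan of Step~1 is due to~\citet[Section~4]{BouRabee2026}, who counted the transitions from a wave that contains a fixed set to a wave that does not. From the same paper we take the joining maps in Lemma~\ref{lem:total} and Section~\ref{sec:miss}, and the use of concentric squares in Lemma~\ref{lem:conductance}. All of these are proved in full below, and no result of that paper is assumed. Our Section~\ref{sec:touch} takes the place of its Sections~5--7, and our Section~\ref{sec:miss} avoids its appeal to a theorem of~\citet{BarlowMasson2011} on the infinite spanning tree.

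\subsubsection{Waves and spanning trees}
Waves and their forests were introduced by~\citet*{IKP1994}, and~\citet*{PKI1996} observed that a wave imitates its predecessor away from the boundary. Our encoding is a form of the burning bijection of~\citet{MajumdarDhar1992} that treats one edge at a time, as in~\citet{CoriLeBorgne2003}; see also~\citet{ChebikinPylyavskyy2005}. The idea of delaying part of the burning comes from~\citet{JaraiWerning2014}. The comparison of trees with forests in Step~2 was suggested by the conductance martingale of~\citet{Morris2003}, and isolating one element of a set by random thinning is familiar from~\citet{ValiantVazirani1986}. Step~3 is a standard kind of argument, in the spirit of~\citet{Pemantle1991}.

\subsubsection{Other bounds on avalanches}
In the plane, \citet*{BHJ2017} proved the lower bound~$\mu(\rho>M)\geq M^{-3/4+o(1)}$, which remains far from~\eqref{eq:main}. Tail exponents were obtained by~\citet{Hutchcroft2020} for~$d\geq5$ and by~\citet*{LLS2026} for~$d=3$. Finiteness does depend on the graph: \citet*{KSU2026} showed that avalanches on the comb are infinite.

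\subsection{Notation and conventions}

\begin{itemize}
\item Boxes are sets of lattice points. For~$k\geq1$, the set~$\partial[-k,k]^2\coloneqq\{y\in\Z^2:|y|_\infty=k\}$ carries a lattice cycle with~$8k$ edges.
\item The number of edges between a vertex~$x$ and a set~$B$ is~$\deg(x,B)$. Parallel edges are regarded as distinct.
\item Only unstable vertices are ever toppled.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section lists the outside results that we use, in addition to the basic facts recalled in Section~\ref{sec:intro}.

\subsection{Spanning trees}\label{ssec:trees}

Let~$G$ be the wired box~$[-N,N]^2$, let~$s$ be its sink, and let~$\tau$ be its number of spanning trees. Let~$\cF$ be the set of spanning forests of~$G$ with exactly two components, one containing~$0$ and the other containing~$s$. For~$F\in\cF$, let~$\Omega_F$ be the vertex set of the component of~$0$. In a spanning tree of~$G$, the \textbf{past} of~$x$ consists of the vertices whose tree paths to~$s$ contain~$x$.

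Run simple random walk on~$G$ from~$s$. By the theorem of~\citet{Aldous1990} and~\citet{Broder1989},
\begin{equation}\label{pre:AB}
\text{the edges by which the walk first enters each vertex $x\neq s$ form a uniform spanning tree}\,.
\end{equation}

\subsection{Sandpiles}\label{ssec:sandpiles}

Call a nonempty set~$B\subset[-N,N]^2$ \textbf{forbidden} for a sandpile~$\eta$ if~$\eta(y)<\deg(y,B)$ for all~$y\in B$. We need three classical facts of~\citet{Dhar1990} and~\citet{MajumdarDhar1992}, proved for example in~\citet[Sections~2 and~4]{Jarai2018}:
\begin{gather}
\text{there are exactly~$\tau$ recurrent sandpiles on~$G$}\,,\label{pre:count}\\
\text{a recurrent sandpile has no forbidden set}\,,\label{pre:forbidden}\\
\text{a recurrent sandpile~$\eta$ is determined by the stabilization of~$\eta+\delta_0$}\,.\label{pre:injective}
\end{gather}
The convergence theorem of~\citet[Theorem~1]{AthreyaJarai2004} states that
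\begin{equation}\label{pre:limit}
\mu_N(E)\to\mu(E)\quad\text{for every event~$E$ determined by finitely many heights}\,.
\end{equation}

\subsection{Electrical networks and random walk}\label{ssec:electrical}

Let~$u$ and~$v$ be distinct vertices of a finite connected multigraph. Kirchhoff's formula and Dirichlet's principle~\citep[Chapters~2 and~4]{LyonsPeres2016} give two expressions for the effective conductance between them:
\begin{equation}\label{pre:kirchhoff}
\frac{|\{\text{spanning trees}\}|}{|\{\text{two-component spanning forests separating $u$ from $v$}\}|}=\min_f\sum_{xy}(f(x)-f(y))^2\,.
\end{equation}
The minimum is over real functions on the vertices with~$f(u)=1$ and~$f(v)=0$. The sum is over the edges and is called the \textbf{energy} of~$f$.

We also use the standard fact that planar random walk can circle an annulus. There is~$c\in(0,1)$ such that, for every integer~$k\geq1$ and for simple random walk on~$\Z^2$ started anywhere on~$\partial[-2k,2k]^2$,
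\begin{equation}\label{pre:annulus}
\PP\bigl(\text{the walk traces a cycle around $[-k,k]^2$ before leaving $\{y:k<|y|_\infty<3k\}$}\bigr)\geq c\,.
\end{equation}
For each fixed~$k$ the probability is positive, since the walk may follow~$\partial[-2k,2k]^2$. For large~$k$ the bound follows from the invariance principle, since Brownian motion has a positive chance of staying close to a given curve that winds around the annulus and crosses itself.

\section{Reduction to spanning forests}\label{sec:reduction}

Fix integers~$r\geq16$, $M\geq3r$, and~$N>M$, and put
\begin{equation*}
z\coloneqq(r,0)\qquad\text{and}\qquad\lambda\coloneqq\tfrac12\log(r/2)>1\,.
\end{equation*}
For~$F\in\cF$ with~$z\in\Omega_F$, let~$K_F$ be the path from~$0$ to~$z$ in~$F$. A \textbf{contact} of~$F$ is a vertex of~$G$ outside~$\Omega_F$, possibly~$s$, that is adjacent in~$G$ to a vertex of~$K_F$. Let~$L_F$ be the number of contacts, and define
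\begin{align*}
\Ft&\coloneqq\{F\in\cF:z\in\Omega_F,\ L_F\geq1\}\,,\\
\Fm&\coloneqq\{F\in\cF:z\notin\Omega_F,\ \Omega_F\not\subset[-M,M]^2\}\,.
\end{align*}
Theorem~\ref{th:main} follows from the next three propositions, which are proved in Sections~\ref{sec:waves}, \ref{sec:touch}, and~\ref{sec:miss}, respectively.

\begin{proposition}\label{prop:reduction}
We have~$\tau\,\mu_N(\rho>M)\leq|\Ft|+|\Fm|$.
\end{proposition}

\begin{proposition}\label{prop:touch}
We have~$|\Ft|\leq\tau(1+\log\lambda)/\lambda$.
\end{proposition}

\begin{proposition}\label{prop:miss}
For a universal constant~$\beta>0$, we have~$|\Fm|\leq\tau r(3r/M)^\beta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main} assuming Propositions~\ref{prop:reduction}--\ref{prop:miss}]
The event~$\{\rho\leq M\}$ says that some finite sequence of topplings in~$[-M,M]^2$ makes~$\eta+\delta_0$ stable. This is a condition on the heights in~$[-M-1,M+1]^2$, and it is the same condition on~$\Z^2$ as on~$G$. So~\eqref{pre:limit} and the three propositions give
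\begin{equation*}
\mu(\rho>M)=\lim_{N\to\infty}\mu_N(\rho>M)\leq\frac{1+\log\lambda}{\lambda}+r\Bigl(\frac{3r}M\Bigr)^\beta\,.
\end{equation*}
For a large integer~$M$, we may take~$r=\lfloor M^{\beta/(2+2\beta)}\rfloor$. Then~$\lambda$ is of order~$\log M$ and the last term is at most~$3^\beta M^{-\beta/2}$. This proves~\eqref{eq:main} for large integers, and hence for all~$M\geq3$ with a larger constant. Sending~$M\to\infty$ gives~$\mu(\rho=\infty)=0$.
\end{proof}

\section{From avalanches to spanning forests}\label{sec:waves}

Here we prove Proposition~\ref{prop:reduction}. Throughout the section, $\eta$ is a recurrent sandpile on~$G$.

\subsection{Waves}\label{ssec:waves}

Let~$\zeta$ be a sandpile on~$G$ with height four at the origin and at most three elsewhere. Starting from~$B=\{0\}$, add to~$B$, one at a time and for as long as possible, vertices~$y\in[-N,N]^2\setminus B$ with
\begin{equation}\label{eq:grow}
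\zeta(y)+\deg(y,B)\geq4\,.
\end{equation}
Enlarging~$B$ preserves~\eqref{eq:grow}, so the final set~$\Omega$ does not depend on the choices made. We call~$\Omega$ the \textbf{wave} started from~$\zeta$. Its vertices can topple once each, in the order in which they were added, and this leaves the sandpile
\begin{equation}\label{eq:after}
\xi(y)=\zeta(y)+\deg(y,\Omega)-4\cdot\mathbf 1_{\{y\in\Omega\}}\,.
\end{equation}
Away from the origin~$\xi\leq3$, while~$\xi(0)=\deg(0,\Omega)$. So either~$\xi$ is stable, or~$\xi(0)=4$ and the \textbf{next wave} starts from~$\xi$. If~$\eta(0)=3$, starting from~$\eta+\delta_0$ splits the avalanche into finitely many waves, whose union is the set of vertices that topple. If~$\eta(0)<3$, nothing topples and there are no waves.

No sandpile met during the avalanche has a forbidden set. For~$\eta+\delta_0$ this follows from~\eqref{pre:forbidden}. If~$B$ is forbidden just after~$x$ topples, then~$B\neq\{x\}$, because heights are nonnegative. Before that toppling, each~$y\in B\setminus\{x\}$ had height less than~$\deg(y,B)-\deg(y,\{x\})\leq\deg(y,B\setminus\{x\})$, so~$B\setminus\{x\}$ was already forbidden.

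\subsection{From waves to spanning forests}\label{ssec:encoding}

\begin{lemma}\label{lem:encoding}
To each recurrent sandpile~$\eta$ and each wave~$\Omega$ of the avalanche of~$\eta+\delta_0$, one can assign a forest~$F\in\cF$ with the following properties.
\begin{enumerate}
\item[(a)] The set~$\Omega_F$ equals~$\Omega$.
\item[(b)] The forest~$F$ determines~$\eta$.
\item[(c)] If~$z\in\Omega$ and~$F$ has no contact, then there is a next wave, and it contains~$z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of~$\Omega$ \textbf{inner} if all its neighbors in~$G$ lie in~$\Omega$. Order the oriented edges of~$G$, in a way that depends only on the set~$\Omega$, so that the edges starting at inner vertices come first, those starting elsewhere in~$\Omega$ come next, and the rest come last.

Let~$\zeta$ be the sandpile from which the wave starts. Begin with the heights~$\zeta$, with no edges in~$F$, and with~$0$ and~$s$ declared \textbf{burnt}. An oriented edge is \textbf{available} if it leads from a burnt vertex to an unburnt vertex and has not yet been used. As long as there is an available edge, \textbf{use} the first one: add a grain at its endpoint~$y$, and if~$y$ now has four grains, declare~$y$ burnt and put the edge in~$F$. This grows two disjoint trees, one from~$0$ and one from~$s$.

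Let~$B$ be the set of vertices still unburnt at the end. Each~$y\in B$ has received~$4-\deg(y,B)$ grains and holds at most three, so~$\zeta(y)<\deg(y,B)$. Since~$\zeta$ has no forbidden set, $B$ is empty, and~$F\in\cF$.

\emph{Proof of (a).} Consider the process up to the first moment at which no available edge starts in~$\Omega$. Until then only the tree of~$0$ grows, and each new vertex satisfies~\eqref{eq:grow} with~$B$ the vertex set of this tree. So the tree stays in~$\Omega$. At that moment every edge from the tree to an unburnt vertex has been used, so no further vertex satisfies~\eqref{eq:grow}, and the tree spans~$\Omega$. It never grows again, since no edge from it is available.

\emph{Proof of (b).} By~(a), the forest~$F$ determines~$\Omega$, and hence the order of the edges. We can now replay the process without knowing~$\zeta$: the earlier steps determine which edge is used next, and its endpoint burns exactly when the edge belongs to~$F$. The replay shows how many grains each vertex~$y\notin\{0,s\}$ received, and this number is~$4-\zeta(y)$. Thus~$F$ determines~$\zeta$. The sandpiles~$\zeta$ and~$\eta+\delta_0$ have the same stabilization, so~$F$ determines~$\eta$ by~\eqref{pre:injective}.

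\emph{Proof of (c).} If~$F$ has no contact, every vertex of~$K_F$ is inner. Consider the first moment at which no available edge starts at an inner vertex, and let~$I$ be the set of inner vertices burnt by then. We have~$0\in I$. If~$x\in I$ is followed by~$y$ on~$K_F$, then~$y\in I$, since otherwise the edge from~$x$ to~$y$, which eventually burns~$y$, would be available at that moment. Hence~$z\in I$.

By~\eqref{eq:after}, the sandpile~$\xi$ left by the wave agrees with~$\zeta$ at inner vertices. In particular~$\xi(0)=4$, so there is a next wave. Each~$y\in I\setminus\{0\}$ received~$4-\zeta(y)=4-\xi(y)$ grains, along distinct edges, from vertices of~$I$ that burnt before it. So, in their order of burning, the vertices of~$I\setminus\{0\}$ can be added by the rule~\eqref{eq:grow} with~$\xi$ in place of~$\zeta$. The next wave therefore contains~$I$, and with it~$z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
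Let~$\eta$ be recurrent with~$\rho>M$. If~$z$ topples, take the forest of the last wave that contains~$z$. It belongs to~$\Ft$ by parts~(a) and~(c) of Lemma~\ref{lem:encoding}. If~$z$ does not topple, take the forest of the first wave that is not contained in~$[-M,M]^2$. It belongs to~$\Fm$ by part~(a). Different sandpiles receive different forests by part~(b), and each sandpile has probability~$1/\tau$ by~\eqref{pre:count}.
\end{proof}

\section{Counting forests with a contact}\label{sec:touch}

Here we prove Proposition~\ref{prop:touch}. Lemma~\ref{lem:total} handles the forests with many contacts, and Lemma~\ref{lem:marked} handles the others.

\begin{lemma}\label{lem:total}
We have~$\sum_{F\in\Ft}L_F\leq\tau$.
\end{lemma}

\begin{proof}
Given~$F\in\Ft$ and a contact~$y$, add to~$F$ an edge~$e$ from~$y$ to~$K_F$. This gives a spanning tree~$T$. In~$T$, the path from~$0$ to~$z$ is~$K_F$, and~$e$ is the last edge of the path from~$s$ to~$K_F$. Hence~$T$ determines~$F$ and~$y$.
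\end{proof}

\begin{lemma}\label{lem:conductance}
Let~$A$ and~$\Gamma$ be vertex-disjoint trees in~$G$ with~$0,z\in A$ and~$s\in\Gamma$, and suppose that some vertex~$x$ of~$A$ is adjacent in~$G$ to a vertex of~$\Gamma$. Then
\begin{equation*}
\bigl|\{\text{spanning trees of~$G$ containing }A\cup\Gamma\}\bigr|\geq\lambda\,\bigl|\{\text{forests in~$\cF$ containing }A\cup\Gamma\}\bigr|\,.
\end{equation*}
\end{lemma}

\begin{proof}
Contract~$A$ to a vertex~$u$ and~$\Gamma$ to a vertex~$v$. The two sets in the statement become the two sets in~\eqref{pre:kirchhoff}. So it suffices to show that a function~$f$ on~$G$ that equals one on~$A$ and zero on~$\Gamma$ has energy at least~$\lambda$. Extend~$f$ to~$\Z^2$ by zero outside the box, which does not change its energy.

The tree~$A$ is a connected subset of~$\Z^2$ that contains~$x$, and one of its vertices~$0$ and~$z$ is at~$|\cdot|_\infty$-distance at least~$r/2$ from~$x$. The union of~$\Gamma\setminus\{s\}$ and the outside of the box is connected and unbounded, and it contains a lattice neighbor of~$x$. Hence, for each integer~$1\leq j\leq r/2$, the function~$f$ takes both values one and zero on the cycle~$x+\partial[-j,j]^2$. The absolute increments of~$f$ around this cycle sum to at least two, so by the Cauchy--Schwarz inequality their squares sum to at least~$4/(8j)$. The cycles are disjoint, so the energy is at least~$\sum_{1\leq j\leq r/2}1/(2j)\geq\lambda$.
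\end{proof}

\begin{lemma}\label{lem:marked}
For every set~$Q$ of vertices of~$G$, at most~$\tau/\lambda$ forests in~$\Ft$ have exactly one contact in~$Q$.
\end{lemma}

\begin{proof}
Let~$F$ be such a forest, let~$y$ be its contact in~$Q$, and let~$Y$ be the set of vertices of~$Q$ adjacent to a vertex of~$K_F$. Then~$y\in Y$ and~$Y\setminus\{y\}\subset\Omega_F$. Let~$A$ be the union of~$K_F$ and the paths in~$F$ from the vertices of~$Y\setminus\{y\}$ to~$0$. Let~$\Gamma$ be the path in~$F$ from~$y$ to~$s$, which is a single vertex if~$y=s$. We call~$(A,\Gamma)$ the \textbf{skeleton} of~$F$. It satisfies the assumptions of Lemma~\ref{lem:conductance}.

We claim that a spanning tree~$T$ contains at most one skeleton. Suppose that~$T$ contains the skeletons~$(A,\Gamma)$ and~$(A',\Gamma')$ of forests~$F$ and~$F'$, whose contacts in~$Q$ are~$y$ and~$y'$. Both~$K_F$ and~$K_{F'}$ are the path from~$0$ to~$z$ in~$T$, so the two forests have the same set~$Y$. If~$y=y'$, the skeletons are made of the same paths of~$T$, and so they are equal.

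If~$y\neq y'$, then~$y'\in A$ and~$y\in A'$. Since~$A$ and~$\Gamma$ are disjoint subtrees of~$T$, some edge~$e$ of~$T$ separates them. The tree~$A'$ connects~$0\in A$ to~$y\in\Gamma$, so it contains~$e$. The path~$\Gamma'$ connects~$y'\in A$ to~$s\in\Gamma$, so it also contains~$e$. This is impossible, because~$A'$ and~$\Gamma'$ are disjoint, and the claim follows.

Now sum the inequality of Lemma~\ref{lem:conductance} over the distinct skeletons. By the claim, the left sides add up to at most~$\tau$. Every forest with exactly one contact in~$Q$ contains its own skeleton, so the right sides add up to at least~$\lambda$ times the number of these forests.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:touch}]
Let~$0<p<1$, and put each vertex of~$G$ in~$Q$ independently with probability~$p$. Taking expectations in Lemma~\ref{lem:marked} gives
\begin{equation}\label{eq:thinned}
\sum_{F\in\Ft}L_F\,p\,(1-p)^{L_F-1}\leq\frac\tau\lambda\,.
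\end{equation}
By Bernoulli's inequality, every integer~$L\geq1$ satisfies
\begin{equation*}
1\leq\frac L\lambda+\Bigl(1-\frac1\lambda\Bigr)^L=\frac L\lambda+\int_{1/\lambda}^1L(1-p)^{L-1}\,dp\,.
\end{equation*}
Take~$L=L_F$ and sum over~$F\in\Ft$. By Lemma~\ref{lem:total} and~\eqref{eq:thinned},
\begin{equation*}
|\Ft|\leq\frac\tau\lambda+\int_{1/\lambda}^1\frac{\tau}{\lambda p}\,dp=\tau\,\frac{1+\log\lambda}\lambda\,.\qedhere
\end{equation*}
\end{proof}

\section{Counting large forests that miss a vertex}\label{sec:miss}

\begin{proof}[Proof of Proposition~\ref{prop:miss}]
Let~$F\in\Fm$. Since~$0\in\Omega_F$ and~$z\notin\Omega_F$, one of the~$r$ edges of the segment from~$0$ to~$z$ joins a vertex~$x\in\Omega_F$ to a vertex outside~$\Omega_F$. Adding this edge to~$F$ gives a spanning tree in which the past of~$x$ is~$\Omega_F$. Each tree arises from at most~$r$ forests, so for a uniform spanning tree of~$G$,
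\begin{equation}\label{eq:past}
|\Fm|\leq\tau r\,\PP\bigl(\text{the past of some $x\in[-r,r]^2$ is not contained in $[-M,M]^2$}\bigr)\,.
\end{equation}

Generate the tree from a random walk as in~\eqref{pre:AB}. The past of a vertex~$x\neq s$ is a connected subset of~$\Z^2$ containing~$x$, and none of its vertices is visited before~$x$. Suppose that, before entering~$[-r,r]^2$, the walk traces a cycle in~$[-M,M]^2$ around~$[-r,r]^2$. Then the past of every~$x\in[-r,r]^2$ avoids this cycle and therefore lies inside it, so the event in~\eqref{eq:past} fails.

Let~$J\geq1$ be the largest integer with~$3\cdot2^{J-1}r\leq M$. For each~$k=2^{J-1}r,\ldots,2r,r$ in turn, the walk makes one attempt at the event in~\eqref{pre:annulus}, beginning at its first visit to~$\partial[-2k,2k]^2$. This attempt takes place in~$[-M,M]^2$ and is over by the first visit to~$\partial[-k,k]^2$, when the next one begins. Any successful attempt produces a cycle as above. By~\eqref{pre:annulus} and the strong Markov property, all attempts fail with probability at most~$(1-c)^J$. Define~$\beta>0$ by~$2^{-\beta}=1-c$. Since~$3\cdot2^Jr>M$, the probability in~\eqref{eq:past} is at most~$2^{-\beta J}\leq(3r/M)^\beta$.
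\end{proof}

\end{document}
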